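\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Proof}{\par\medskip\centerline{\bf Proof:}\medskip\noindent}
\newcommand{\End}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Invariant description of hydrodynamic surfaces of $n$-component systems:
curvature and rank of the characteristic web}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the images of solutions of a strictly hyperbolic system of
hydrodynamic type with any number $n\ge3$ of components. They are described by
$n-3$ cross-ratio conditions and one curvature equation, all written in
reciprocal invariants. For $n=3$ this is a theorem of Ferapontov. We also obtain
a sharp bound for the rank of the characteristic web of a generic solution. For
$n\ge4$ there is a gap: the rank is $\binom{n-1}{2}$ if a reciprocal
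transformation makes the characteristic velocities constant, and drops to at most
$\binom{n-2}{2}+1$ otherwise.

\bigskip
Subj.\ Class.: Differential Geometry, Partial Differential Equations.
\end{abstract}

\section{Introduction}

Let
\begin{equation}
u_t=v(u)\,u_x,\qquad u=(u^1,\dots,u^n),\quad n\ge3,
\label{hyd}
\end{equation}
be a strictly hyperbolic system of hydrodynamic type with smooth coefficients;
see \cite{DN,Tsarev} for background. If the parameters $x,t$ are forgotten, a
solution with linearly independent $u_x,u_t$ becomes a surface in the hodograph
space of the variables $u$. A surface which is locally of this kind is called
{\it hydrodynamic}. The elimination of $x$ and $t$ goes back to Yanenko
\cite{Yanenko}; see also \cite{Sidorov}. For $n=3$ it gives one equation of
third order, which Ferapontov \cite{Fer01} brought to the invariant form
\begin{equation}
C=-d\Omega-\tfrac12\,d(*\Omega^1+*\Omega^2+*\Omega^3).
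\label{old}
\end{equation}
Here $C$ is the curvature of the characteristic 3-web, and $d\Omega$, $\Omega^i$
are invariants of reciprocal transformations.

For $n>3$ the tangent plane of a hydrodynamic surface is no longer arbitrary,
and every additional field contributes to the curvature. We construct the
invariants which account for these contributions in section 3. In section 4 we
prove necessary and sufficient conditions for a surface to be hydrodynamic, for
all $n$ and with no assumption on Riemann invariants (Theorem 1). Their order
cannot be lowered for any system (Proposition 1).

The applications in \cite{Fer01} concern hexagonal 3-webs, that is, 3-webs which
have an abelian relation. An {\it abelian relation} of an $n$-web is a set of $n$
closed 1-forms with zero sum, the $i$-th of which vanishes on the $i$-th
foliation. The {\it rank} is the dimension of the space of such relations. It is
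at most $\binom{n-1}{2}$, with equality for $n$ families of parallel lines
\cite{BB,PP}. For systems in Riemann invariants, Ferapontov determined when the
characteristic web is parallelizable on all solutions (see \cite{Fer89,Fer90}
and \cite[Theorem 1]{AFN}), and found abelian relations in the linearly
degenerate semi-Hamiltonian case \cite{Fer90}. In the same class, Agafonov,
Ferapontov and Novikov \cite{AFN} settled linearizability for $n\ge4$. Methods
for computing the rank of an individual web are given in \cite{GL,Ripoll}.

We treat the rank for arbitrary systems (\ref{hyd}). Suppose that $s\ge3$ fields
are linearly degenerate and that their velocities have $\rho$ independent
cross-ratios. Then on a generic solution
\begin{equation}
\mathrm{rank}\le\binom{s-\rho-1}{2}+\rho,
\label{bound}
\end{equation}
and this is sharp for all $n,s,\rho$ (Theorem 2, section 6). Together with the
curvature formula, it gives the gap stated in the abstract (Theorem 3,
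section 7). Three examples illustrate these results.

\medskip
{\bf Example 1.} For $R^i_t=c^iR^i_x$ with distinct constants $c^i$, write a
surface as $R^m=R^m(R^1,R^2)$, $m\ge3$. The conditions of Theorem 1 become
$$
\frac{R^3_1R^m_2}{R^3_2R^m_1}=\frac{(c^1-c^m)(c^2-c^3)}{(c^1-c^3)(c^2-c^m)}
\quad(m\ge4),\qquad \Big(\ln\frac{R^3_1}{R^3_2}\Big)_{12}=0 .
$$
The characteristics form $n$ families of parallel lines, so the rank is
$\binom{n-1}{2}$.

\medskip
{\bf Example 2.} Let $R^i_t=v^iR^i_x$ with $v^i=\sum_{j\ne i}R^j$. This system
belongs to the class studied in \cite{Fer90}. The forms
$\Theta^i=(dx+v^idt)/\prod_{j\ne i}(R^i-R^j)$ are closed on solutions, and
$\sum_i(R^i)^k\Theta^i=0$ for $0\le k\le n-3$. These are $n-2$ independent
abelian relations. Here $s=n$ and $\rho=n-3$, so by (\ref{bound}) a generic
solution has no others.

\medskip
{\bf Example 3.} Let $3\le k\le s\le n$. Take constants $c^1=0$ and
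$c^2>\dots>c^k>0$, and put
$$
\Theta^i=dx+c^idt\quad(i\le k),\qquad
\Theta^i=dx+R^{i-1}\Theta^{i-1}\quad(k<i\le s).
$$
Consider the system
$$
dR^i\wedge\Theta^i=0\quad(i\le s),\qquad R^i_t=R^iR^i_x\quad(i>s),
$$
where $R^1,\dots,R^s$ are positive and the other $R^i$ are negative and distinct.
For $k<i\le s$ the velocities satisfy
$$
\frac1{v^i}=\frac1{v^{i-1}}+\frac1{c^kR^k\cdots R^{i-1}} .
$$
Hence the system is strictly hyperbolic, exactly $s$ fields are linearly
degenerate, and $\rho=s-k$. By induction, $\Theta^i$ and $R^i\Theta^i$ are closed
on solutions. The first $k$ foliations carry $\binom{k-1}{2}$ independent
relations. Each identity $\Theta^i-\Theta^1-R^{i-1}\Theta^{i-1}=0$, $k<i\le s$,
is a further relation which involves a new foliation. So on every solution the
rank is at least the right-hand side of (\ref{bound}).

\section{Exterior representation and adapted coframes}

Denote by $v^1,\dots,v^n$ the eigenvalues of $v$, by $e_1,\dots,e_n$ a frame of
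eigenvectors, and by $\omega^1,\dots,\omega^n$ the dual coframe. For a function
$f(u)$ we put $f_m=e_m(f)$; in particular $dv^i=\sum_m v^i_m\omega^m$. Repeated
indices do not imply summation. The $i$-th field is {\it linearly degenerate} if
$v^i_i=0$. System (\ref{hyd}) is equivalent to
$$
\omega^m\wedge(dx+v^mdt)=0,\qquad m=1,\dots,n.
$$

We call a coframe $(\alpha,\beta)$ on a surface $S$ in the hodograph space
{\it adapted} if its dual frame has the form $(\xi,v\xi)$. Equivalently, there
are functions $p^m$ such that on $S$
\begin{equation}
\omega^m=p^m\theta^m,\qquad \theta^m=\alpha+v^m\beta,\qquad m=1,\dots,n.
\label{adapted}
\end{equation}
Thus $S$ is hydrodynamic exactly when it has, locally, an adapted coframe of
closed forms. Any coframe determines a unique 1-form $\chi$ with
$$
d\alpha=\chi\wedge\alpha,\qquad d\beta=\chi\wedge\beta .
$$
The next lemma is a coordinate-free version of the elimination in
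\cite[Appendix]{Fer01}.

\begin{lemma}
Suppose that $S$ has an adapted coframe which is unique up to a common factor.
Then $S$ is hydrodynamic if and only if $d\chi=0$. In this case $x,t$ are found
by quadratures, uniquely up to translations and a common constant factor.
\end{lemma}

\Proof
Multiplication of the coframe by $e^{-f}$ replaces $\chi$ by $\chi-df$. Hence
$e^{-f}\alpha$ and $e^{-f}\beta$ are closed if and only if $df=\chi$. We then put
$dx=e^{-f}\alpha$, $dt=e^{-f}\beta$.
\End

{\bf Remark.} Lemma 1 does not use hyperbolicity. For an arbitrary matrix $v$,
its hypothesis holds whenever $TS$ is spanned by $\xi,v\xi$ and does not contain
$v^2\xi$.

\section{Reciprocal invariants of $n$-component systems}

A {\it reciprocal transformation} introduces new independent variables by
$dX=Bdx+Adt$, $dT=Ndx+Mdt$. Here $A,B,M,N$ are functions of $u$ with
$D=BM-AN\ne0$, and both forms are closed on solutions, that is,
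\begin{equation}
A_m=v^mB_m,\qquad M_m=v^mN_m .
\label{cons}
\end{equation}
It preserves hydrodynamic surfaces and the forms $\omega^m$. The new velocities
are $V^i=g(v^i)$, where $g(\lambda)=(B\lambda-A)/(M-N\lambda)$.

Invariants of these transformations were introduced in \cite{recip1,recip2}; see
\cite[section 9]{Fer97} for a list in the $n$-component case, which includes the
cross-ratios. The curvature requires a modification of the forms used there. For
each $m$, let $P_m(\lambda)$ be the polynomial of degree at most two with
$$
P_m(v^a)=v^a_m,\qquad a=1,2,3 .
$$
Associate with $m$ an ordered pair $(j,k)$ of indices different from $m$: the
pair $(3,1)$ for $m=2$, the pair $(1,2)$ for $m=3$, and $(2,3)$ for all other
$m$. Put
$$
Q_m(\lambda)=(\lambda-v^j)(\lambda-v^k),\qquad
\Delta=(v^1-v^2)(v^1-v^3)(v^2-v^3).
$$
A prime denotes the derivative in $\lambda$. We use the following objects.

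\noindent 1. The cross-ratios
$$
\kappa^m=\frac{(v^1-v^2)(v^3-v^m)}{(v^1-v^3)(v^2-v^m)},\qquad m=4,\dots,n.
$$
\noindent 2. The 1-forms
\begin{equation}
\Omega^m=\frac{(v^j-v^k)\,P_m(v^m)}{Q_m(v^m)}\ \omega^m,\qquad m=1,\dots,n.
\label{Omm}
\end{equation}
\noindent 3. The differential of the 1-form
\begin{equation}
\Omega=-\frac12\,d\ln|\Delta|
-\frac12\sum_{m=1}^n\Big(P_m'-P_m\frac{Q_m'}{Q_m}\Big)(v^m)\ \omega^m .
\label{Om}
\end{equation}
They do not depend on the normalization of the $\omega^m$. For $m\le3$ we have
$P_m(v^m)=v^m_m$, and for $n=3$ the forms (\ref{Omm}), (\ref{Om}) are those of
\cite{Fer01}.

\begin{lemma}
The objects $\kappa^m$, $\Omega^m$ and $d\Omega$ are reciprocal invariants.
\end{lemma}

\Proof
The M\"obius map $g$ preserves cross-ratios. Differentiating $V^a=g(v^a)$ along
$e_m$ and using (\ref{cons}), we get $V^a_m=g'(v^a)\,(v^a_m+Y_m(v^a))$, where
$$
Y_m(\lambda)=\frac{\lambda-v^m}{D}\,\big(B_m(M-N\lambda)+N_m(B\lambda-A)\big).
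$$
This polynomial satisfies $Y_m(v^m)=0$ and $Y_m'(v^m)=D_m/D$. M\"obius maps
preserve the space of vector fields of degree at most two. So the new field
$P_m\partial_\lambda$ is the image of $(P_m+Y_m)\partial_\lambda$ under $g$.

The form $\nu_m=(v^j-v^k)\,d\lambda/Q_m$ on the projective line is determined by
its simple poles $v^j,v^k$ and its residues $1,-1$. Hence $g$ takes it to the new
$\nu_m$. The coefficient in (\ref{Omm}) is the value of
$\nu_m(P_m\partial_\lambda)$ at $v^m$, so it does not change. The bracket in
(\ref{Om}) is the divergence of $P_m\partial_\lambda$ with respect to $\nu_m$, so
its value at $v^m$ increases by $D_m/D$. Therefore $\Omega$ changes by an exact
form.
\End

\section{Geometry of hydrodynamic surfaces in $n$ components}

Let $S$ be a surface on which $\omega^1,\omega^2,\omega^3$ are pairwise
independent. We restrict all forms to $S$ and use two constructions from
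\cite{Fer01}.

\medskip
\noindent{\bf The curvature form $C$.} Choose nonzero multiples $\phi^a$ of
$\omega^a$ with $\phi^1+\phi^2+\phi^3=0$. They are unique up to a common factor.
The equations $d\phi^a=\phi\wedge\phi^a$ define the connection form $\phi$ of the
3-web $\omega^a=0$, $a=1,2,3$. Its curvature is $C=d\phi$.

\medskip
\noindent{\bf The forms $*\Omega^m$.} With $(j,k)$ the pair associated with $m$,
the operator applied to $\Omega^m$ is defined by $*\omega^j=-\omega^j$,
$*\omega^k=\omega^k$. It is the Hodge operator of the conformal structure
$\omega^j\omega^k$.

\begin{theorem}
The surface $S$ is hydrodynamic if and only if
\begin{equation}
(\omega^1\wedge\omega^2)(\omega^3\wedge\omega^m)
=\kappa^m\,(\omega^1\wedge\omega^3)(\omega^2\wedge\omega^m),
\qquad m=4,\dots,n,
\label{cross}
\end{equation}
and
\begin{equation}
C=-d\Omega-\frac12\,d\,(*\Omega^1+\dots+*\Omega^n).
\label{C}
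\end{equation}
The solution is then recovered from $S$ by quadratures, uniquely up to
translations and a common scaling of $x$ and $t$.
\end{theorem}

In (\ref{cross}), 2-forms are identified with their coefficients in any chart on
$S$. Conditions (\ref{cross}) are of first order, and (\ref{C}) is of third
order.

\Proof
{\it The adapted coframe.} Define $\alpha,\beta$, with
$\theta^m=\alpha+v^m\beta$, by the compatible equations
$$
\phi^1=(v^2-v^3)\theta^1,\qquad \phi^2=(v^3-v^1)\theta^2,\qquad
\phi^3=(v^1-v^2)\theta^3 .
$$
Up to a common factor, this is the only coframe which satisfies (\ref{adapted})
for $m=1,2,3$. For $m\ge4$, equation (\ref{cross}) is a nontrivial linear
condition on the covector $\omega^m$. It is satisfied by $\theta^m$, because
$\theta^a\wedge\theta^b=(v^b-v^a)\,\alpha\wedge\beta$. Hence (\ref{cross}) holds
if and only if $(\alpha,\beta)$ is adapted. In particular, (\ref{cross}) is
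necessary. We assume it from now on.

{\it The connection form.} We claim that
\begin{equation}
\phi=\chi+\frac12\,d\ln|\Delta|
+\sum_m p^m\Big(\frac12P_m'(v^m)\,\theta^m-P_m(v^m)\,\beta\Big).
\label{phi}
\end{equation}
Call the right-hand side $\psi$. It is symmetric in the indices $1,2,3$, so it
suffices to check that $d\phi^1=\psi\wedge\phi^1$. As
$d\theta^1=\chi\wedge\theta^1+dv^1\wedge\beta$, this means
\begin{equation}
\big(\psi-\chi-d\ln|v^2-v^3|\big)\wedge\theta^1=dv^1\wedge\beta .
\label{check}
\end{equation}
Every polynomial of degree at most two satisfies
\begin{equation}
P(\lambda)-P(\mu)=\tfrac12(\lambda-\mu)\big(P'(\lambda)+P'(\mu)\big).
\label{quad}
\end{equation}
For distinct $a,b\le3$ this gives
$d\ln|v^a-v^b|=\frac12\sum_m(P_m'(v^a)+P_m'(v^b))\,\omega^m$, whence
$$
\tfrac12\,d\ln|\Delta|-d\ln|v^2-v^3|=\tfrac12\sum_mP_m'(v^1)\,p^m\theta^m .
$$
The left-hand side of (\ref{check}) is therefore
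$$
\sum_mp^m\Big(\tfrac12\big(P_m'(v^1)+P_m'(v^m)\big)(v^1-v^m)+P_m(v^m)\Big)\,
\alpha\wedge\beta .
$$
By (\ref{quad}) it equals
$\sum_mp^mP_m(v^1)\,\alpha\wedge\beta=dv^1\wedge\beta$. This proves (\ref{phi}).

{\it The invariants.} For $a\ne m$ we have
$\theta^a/(v^m-v^a)=\theta^m/(v^m-v^a)-\beta$. Consequently
\begin{align*}
\Omega^m&=P_m(v^m)\,p^m\Big(\frac{\theta^j}{v^m-v^j}-\frac{\theta^k}{v^m-v^k}\Big),\\
*\Omega^m&=P_m(v^m)\Big(2p^m\beta-\frac{Q_m'(v^m)}{Q_m(v^m)}\,\omega^m\Big).
\end{align*}
In view of (\ref{Om}), formula (\ref{phi}) becomes
$$
\phi=\chi-\Omega-\tfrac12\sum_m*\Omega^m .
$$
So (\ref{C}) is equivalent to $d\chi=0$, and Lemma 1 completes the proof.
\End

{\bf Remark.} The remaining surfaces are easily dealt with. By (\ref{adapted}),
the forms $\omega^m$ which are nonzero at a point of a hydrodynamic surface are
pairwise independent there. Subject to this necessary condition, Theorem 1
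applies, after renumbering, wherever at least three of them are nonzero. If only
two are nonzero on an open part of $S$, then $TS$ is $v$-invariant there, and
(\ref{hyd}) restricts to a two-component system on $S$. Its solutions with
independent $u_x,u_t$ show that this part is hydrodynamic. These cases cover an
open dense subset of any surface.

\begin{proposition}
A surface satisfying (\ref{cross}) has, at each point, contact of second order
with a hydrodynamic surface. For every system, some surfaces satisfy
(\ref{cross}) and are not hydrodynamic. Hence hydrodynamic surfaces are never
characterized by equations of order two or less.
\end{proposition}

\Proof
Take first integrals $x,t$ of $\alpha,\beta$ as coordinates centred at the given
point. Up to a factor, the adapted coframe is $(dx,w\,dt)$. After reparametrizing
$x$ and $t$ we may assume that $w=1$ on both axes. The embedding of the surface
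satisfies $u_t=w\,v(u)u_x$. Since $w-1$ vanishes to second order at the origin,
the solution of (\ref{hyd}) with the same values at $t=0$ has the same 2-jet
there.

For the second statement, solve $u_t=e^{xt}v(u)u_x$ with Cauchy data for which
all $\omega^m(u_x)\ne0$. The image has the adapted coframe $(dx,e^{xt}dt)$. Here
$\chi=t\,dx$ is not closed.
\End

\section{Systems reducible to constant velocities}

Suppose that all $\kappa^m$ are constant. Then the velocities are the images of
$n$ constants under a M\"obius map which depends on $u$. The derivative of this
map along $e_m$ is a vector field of degree at most two, so $v^i_m=P_m(v^i)$ for
all $i$. In particular, $\Omega^m=0$ if and only if $v^m_m=0$.

The derivation of (\ref{phi}) used only (\ref{adapted}). It is therefore valid in
the $(x,t)$-plane for any solution, with $(\alpha,\beta)=(dx,dt)$ and $\chi=0$.
Thus, if the cross-ratios are constant and all fields are linearly degenerate,
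then on every solution
\begin{equation}
\phi=-\Omega,\qquad C=-d\Omega .
\label{simple}
\end{equation}
This leads to the following criterion, which we need in section 7. For systems in
Riemann invariants it corresponds to Ferapontov's result
\cite[Theorem 1]{AFN}. A projective criterion for systems of conservation laws is
given in \cite{Ag}.

\begin{proposition}
System (\ref{hyd}) is locally reciprocal to a system with constant velocities if
and only if all $v^i_i$ vanish, all $\kappa^m$ are constant and $d\Omega=0$.
\end{proposition}

\Proof
For constant velocities, $d\kappa^m$, $\Omega^m$ and $d\Omega$ vanish, so
necessity follows from Lemma 2. Conversely, let $\Omega=df(u)$. By
(\ref{simple}), the forms $e^f(v^2-v^3)(dx+v^1dt)$ and $e^f(v^3-v^1)(dx+v^2dt)$
are closed on solutions. Take them as $dX,dT$. The first three families of
characteristics become $dX=0$, $dT=0$ and $dX+dT=0$. The other families have
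constant slopes because the cross-ratios are constant. A linear change of $X,T$
makes all velocities finite.
\End

For these systems, Theorem 1 says that $S$ is hydrodynamic exactly when its
characteristic web has the cross-ratios $\kappa^m$ and zero curvature $C$.

\section{Rank of the characteristic web}

Consider a germ $W$ of an $n$-web at the origin. Let $\xi_i$ be first integrals
of its foliations which vanish at the origin and have nonzero linear parts $L_i$.
We write $O(k)$ for terms which vanish to order $k$ at the origin. By the
Vandermonde determinant,
\begin{equation}
\dim\,\mathrm{span}(L_1^k,\dots,L_n^k)=\min(n,k+1).
\label{V}
\end{equation}
An abelian relation is an identity $\sum\Phi_i(\xi_i)=0$ with $\Phi_i(0)=0$. It
is determined by its Taylor series. Indeed, differentiate it $n-1$ times in all
possible ways. By (\ref{V}), the $\Phi_i^{(n-1)}$ are then linear functions of the
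lower derivatives, which gives a linear ODE along each ray. So it suffices to
bound the dimension of the space of {\it formal} relations.

If a formal relation has $\Phi_i(z)=a_iz^k+\dots$ with $a=(a_i)\ne0$, we call $a$
its {\it leading vector of order $k$}. It satisfies $\sum a_iL_i^k=0$. As in the
usual proof of Bol's bound \cite{PP}, the dimension of the space of formal
relations is the sum over $k$ of the dimensions of the spaces of leading vectors.

Let $A_K(W)$ be the space of tuples of polynomials $\Phi_i$ of degree at most
$K$, without constant terms, such that $\sum\Phi_i(\xi_i)=O(K+1)$. For
$K\ge n-2$ the truncation $A_{K+1}\to A_K$ is injective by (\ref{V}). We call $W$
{\it $K$-stable} if every element of $A_K(W)$ extends to a formal relation. This
property does not depend on the coordinates or on the first integrals.

\medskip
\noindent{\bf Generic solutions.} Fix $u_0$ and consider germs of solutions with
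$u(0,0)=u_0$. Their characteristic webs $dx+v^idt=0$ have the first integrals
defined by
\begin{equation}
\partial_t\xi_i=v^i(u)\,\partial_x\xi_i,\qquad \xi_i(x,0)=x .
\label{xi}
\end{equation}
Let $r(u_0)$ be the minimum of $\dim A_K$ over all these solutions and all
$K\ge n-2$. Fix a $K$ for which it is attained. The linear equations defining
$A_K$ have coefficients polynomial in the Cauchy data $\partial_x^ju(0,0)$,
$1\le j<K$. Hence $\dim A_K=r(u_0)$ on a nonempty Zariski open set of these data.
We call the corresponding solutions {\it generic}. By minimality, the
truncations $A_{K'}\to A_K$, $K'\ge K$, are bijective for a generic solution. So
its web is $K$-stable, its formal relations form a space of dimension $r(u_0)$,
and its rank is at most $r(u_0)$.

\begin{theorem}
Let $J=\{i: v^i_i(u_0)=0\}$ and $s=|J|$. Let $\rho$ be the dimension of the span
of the differentials at $u_0$ of the cross-ratios of the $v^i$, $i\in J$. On a
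generic solution through $u_0$, the characteristic web has rank zero if $s\le2$,
and rank at most
$$
\binom{s-\rho-1}{2}+\rho
$$
if $s\ge3$. The bound is attained for all $3\le s\le n$ and $0\le\rho\le s-3$.
\end{theorem}

The idea is that the relations of a generic solution survive every perturbation
of sufficiently high order. The following lemma, proved in the Appendix, turns
this into a condition on leading vectors.

\begin{lemma}
Let $W$ and $\tilde W$ have first integrals $\xi_i$ and
$\tilde\xi_i=\xi_i+\delta_i+O(\mu+1)$. Here the $\delta_i$ are homogeneous
polynomials of degree $\mu>K\ge n-2$, all divisible by $L_m^{n-1}$ for a fixed
$m$. Suppose that $\tilde W$ is $K$-stable. Then for every leading vector $a$ of
order $k$ of $W$, the polynomial $\sum_ia_iL_i^{k-1}\delta_i$ is a constant
multiple of $L_m^{\mu+k-1}$.
\end{lemma}

\medskip\centerline{\bf Proof of Theorem 2:}\medskip
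\noindent
Below, $v^i$, $v^i_m$ and $e_m$ are evaluated at $u_0$, so that $L_i=x+v^it$. Let
$u$ be a generic solution, and let $a$ be a leading vector of order $k$ of its
web. Fix $m$ and an integer $q\ge\max(K,n-1)$. Let $\tilde u$ be the solution
with $\tilde u(x,0)=u(x,0)+x^qe_m$. It is also generic. The lowest homogeneous
part of $\tilde u-u$ solves the system with the constant matrix $v(u_0)$, so
\begin{equation}
\tilde u=u+L_m^q\,e_m+O(q+1).
\label{pert}
\end{equation}
By (\ref{xi}), $\tilde\xi_i=\xi_i+\delta_i+O(q+2)$, where $\delta_i$ is
homogeneous of degree $q+1$ and $(\partial_t-v^i\partial_x)\delta_i=v^i_mL_m^q$.
This equation determines $\delta_i$ up to a multiple of $L_i^{q+1}$. Adding a
multiple of $\tilde\xi_i^{\,q+1}$ to $\tilde\xi_i$, we may take
$$
\delta_m=v^m_m\,t\,L_m^q,\qquad
\delta_i=\frac{v^i_m\,L_m^{q+1}}{(q+1)(v^m-v^i)}\quad(i\ne m).
$$
By Lemma 3, the operator $\partial_t-v^m\partial_x$ annihilates
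$\sum a_iL_i^{k-1}\delta_i$. After division by $L_m^q$ this reads
$$
a_mv^m_mL_m^{k-1}-\frac{k-1}{q+1}\,L_m\sum_{i\ne m}a_iv^i_mL_i^{k-2}=0,
$$
the second term being absent for $k=1$. The identity holds for all large $q$, so
the two terms vanish separately. Since $m$ was arbitrary, $a$ is supported on
$J$ and satisfies
\begin{equation}
\sum_ia_i(v^i)^j=0\quad(0\le j\le k),\qquad
\sum_ia_i(v^i)^j\,dv^i=0\quad(0\le j\le k-2).
\label{G}
\end{equation}

Let $G_k\subset\mathbb R^J$ be the space defined by (\ref{G}), so that
$r(u_0)\le\sum_k\dim G_k$. If $s\le2$, all $G_k$ vanish. Let $s\ge3$. Then
$\dim G_1=s-2$.

For $k=2$, the first group of equations says that the covector
$\sum a_i\,d\lambda^i$ at the point $(v^i)_{i\in J}$ of $\mathbb R^J$ vanishes on
the orbit of the M\"obius group. These covectors form a space of dimension
$s-3$, spanned by the differentials of the cross-ratios. The space $G_2$ is the
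kernel of their pull-back to the hodograph space. Hence $\dim G_2=s-3-\rho$.

Finally, let $k\ge2$. If $a\in G_{k+1}$, then both $a$ and $(v^ia_i)$ lie in
$G_k$. If $G_{k+1}=G_k\ne0$, this space is invariant under a diagonal operator
with distinct eigenvalues, so it contains a coordinate vector. This contradicts
$\sum a_i=0$. Thus the dimensions decrease strictly until they reach zero, and
$$
r(u_0)\le s-2+\binom{s-2-\rho}{2}=\binom{s-\rho-1}{2}+\rho .
$$
Example 3 with $k=s-\rho$ attains the bound.
\End

\section{The gap below the maximal rank}

For $s=n$ and $\rho=0$, Theorem 2 gives only Bol's bound. This case is decided by
the curvature formula.

\begin{theorem}
For $n\ge4$, exactly one of the following holds.

\noindent (a) The system is locally reciprocal to a system with constant
velocities. On every solution the characteristic web is parallelizable and has
rank $\binom{n-1}{2}$.

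\noindent (b) For all $u_0$ in a nonempty open set, the characteristic web of a
generic solution through $u_0$ has rank at most $\binom{n-2}{2}+1$.

\noindent The bound in (b) is attained for every $n$. For an analytic system on a
connected domain, the open set in (b) can be taken dense.
\end{theorem}

\Proof
The two cases exclude each other. If some $v^i_i$ is not identically zero,
Theorem 2 gives rank at most $\binom{n-2}{2}$ wherever $v^i_i\ne0$. If all
$v^i_i$ vanish and some $d\kappa^m$ does not, it gives rank at most
$\binom{n-2}{2}+1$ wherever $d\kappa^m\ne0$. In both cases we use that
(\ref{bound}) does not increase with $\rho$. Example 3 with $s=n$, $k=n-1$
attains the second bound. By Proposition 2, it remains to consider a system with
$v^i_i\equiv0$ and constant cross-ratios, at a point $u_0$ where $d\Omega\ne0$.
We show that $r(u_0)\le\binom{n-2}{2}$. In the analytic case each of these three
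open sets is dense.

Choose $m$ with $d\Omega(e_m,\cdot)\ne0$ at $u_0$. Since
$u_t-v^mu_x=\sum_i(v^i-v^m)p^ie_i$, there is a generic solution $u$ with
$d\Omega(e_m,u_t-v^mu_x)\ne0$ at the origin. Let $\tilde u$ be as in
(\ref{pert}), and let $W,\tilde W$ be the two webs. By (\ref{simple}),
$C=-d\Omega(u_x,u_t)\,dx\wedge dt$. Hence
\begin{equation}
\tilde C-C=\big(\gamma L_m^{q-1}+O(q)\big)\,dx\wedge dt,\qquad
\gamma=-q\,d\Omega(e_m,u_t-v^mu_x)\big|_0\ne0 .
\label{dC}
\end{equation}

Fix $m'\ne m$. Write $W$ in the coordinates $(y,z)=(\xi_m,\xi_{m'})$, and
$\tilde W$ in the coordinates $(y,z)=(\tilde\xi_m,\tilde\xi_{m'})$. Because the
cross-ratios are constant, the foliations of $W$ are
$$
dy=0,\qquad dz+c_i\,w(y,z)\,dy=0\quad(i\ne m),
$$
with distinct constants $c_i$ and $w(0,0)=1$. The web $\tilde W$ has the same
form, with the same $c_i$ and with $\tilde w=w+O(q)$. By substitutions
$y\to y+O(y^{q+1})$, $z\to z+O(z^{q+1})$ in $\tilde W$, we can arrange that
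$\tilde w=w$ on both axes.

Every constant linear combination $\sigma$ of $dz$ and $w\,dy$ satisfies
$d\sigma=(\ln w)_z\,dz\wedge\sigma$. So all 3-subwebs of $W$ have the curvature
$C=(\ln w)_{yz}\,dy\wedge dz$, and similarly for $\tilde W$. The two coordinate
systems differ by $O(q+1)$, which affects (\ref{dC}) only by $O(q)$. Therefore
$(\ln(\tilde w/w))_{yz}$ is a nonzero multiple of $y^{q-1}$ modulo $O(q)$.
Integration from the axes gives
$$
\tilde w=w+\varepsilon\,y^qz+O(q+2),\qquad \varepsilon\ne0 .
$$

For both webs, now take as first integrals the function $y$ and, for $i\ne m$,
the integrals equal to $z$ on $y=0$. Then $L_m=y$, $L_i=z+c_iy$ and $\delta_m=0$.
For $i\ne m$ we have
$(\partial_y-c_i\partial_z)\delta_i=\varepsilon c_iy^qz$ and $\delta_i(0,z)=0$,
so
$$
\delta_i=\frac{\varepsilon\,c_i\,y^{q+1}}{q+1}\Big(z+\frac{c_i\,y}{q+2}\Big).
$$
Let $a$ be a leading vector of order $k$ of $W$. Differentiating
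$\sum a_iL_i^k=0$ in $y$, we get $\sum_{i\ne m}a_ic_iL_i^{k-1}=-a_my^{k-1}$. Hence
$$
\sum_ia_iL_i^{k-1}\delta_i=\frac{\varepsilon\,y^{q+1}}{q+1}
\Big(-a_m\,y^{k-1}z+\frac{y}{q+2}\sum_{i\ne m}a_ic_i^2L_i^{k-1}\Big).
$$
By Lemma 3, the bracket is independent of $z$ for all large $q$. As $a_i$ and
$c_i$ do not depend on $q$, it follows that $a_m=0$. So all leading vectors are
supported on $n-1$ fixed indices, and (\ref{V}) gives
$r(u_0)\le\sum_{k=1}^{n-3}(n-2-k)=\binom{n-2}{2}$.
\End

{\bf Remark.} For $n=3$ the same proof shows that the characteristic web is
hexagonal on all solutions only in case (a). For every $n$, maximal rank on all
solutions thus forces the web to be parallelizable. This fails for individual
webs: for $n\ge5$ a web of maximal rank need not even be linearizable \cite{PP}.
For $n=4$, the last case of the proof also follows from (\ref{simple}) and a
theorem of Dufour and Lehmann \cite{DL}: a 4-web with constant cross-ratio and no
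hexagonal 3-subweb has rank at most one.

\section{Appendix: proof of Lemma 3}

Let $\Phi$ be a formal relation of $W$ with leading vector $a$ of order $k$.
Since $\mu>K$, we have $A_K(W)=A_K(\tilde W)$. By stability, $\tilde W$ has a
formal relation $\Phi+\Psi$ in which every $\Psi_i$ vanishes to order $K+1$. Put
$h=\mu+k-1$. Subtracting the two relations, we obtain
$$
\sum_i\Psi_i(\tilde\xi_i)=-\sum_i\big(\Phi_i(\tilde\xi_i)-\Phi_i(\xi_i)\big)
=-k\sum_ia_iL_i^{k-1}\delta_i+O(h+1).
$$
The lowest terms of $\Psi$ have degree at least $n-1$, so by (\ref{V}) they
cannot cancel on the left. Hence $\Psi$ vanishes to order $h$. The terms of
degree $h$ give
$$
\sum_ia_iL_i^{k-1}\delta_i=\sum_ib_iL_i^h
$$
for some constants $b_i$.

The left-hand side is divisible by $L_m^{n-1}$. Since $h\ge n-1$, so is
$\sum_{i\ne m}b_iL_i^h$. Choose linear coordinates with $L_m=y$, and rescale the
other $L_i$, together with the $b_i$, so that $L_i=z+c_iy$. The $c_i$ are
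distinct. The coefficients of $y^jz^{h-j}$ give
$$
\sum_{i\ne m}b_ic_i^j=0,\qquad 0\le j\le n-2 .
$$
By the Vandermonde determinant, $b_i=0$ for all $i\ne m$.
\End

\end{document}
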